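\documentclass{amsart}
\usepackage{amssymb,amsmath}
\def\bbbc{{\mathbb C}}
\def\bbbq{{\mathbb Q}}
\def\bbbz{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\fm{{\mathfrak m}}
\def\eps{\varepsilon}
\def\hP{\widehat P}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{sit}[theorem]{}

\begin{document}

\title{Contact singularities with and without a smooth factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Campana and Flenner proved that a contact singularity is never isolated,
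and left open whether it is always the product of a symplectic singularity
with a line. We show that this holds if and only if the singularity is log
canonical in codimension 2. In general even the weakest form of the
statement fails: in every odd dimension $\ge3$ there are algebraic contact
singularities which have no smooth factor at all, and there is also an
analytic hypersurface of this kind in $\bbbc^4$. The components of the
singular set always have odd dimension, but from dimension 5 on this set
can have an isolated singular point.
\end{abstract}

\maketitle

\section{Introduction}

Let $(V,0)$ be a normal complex germ of dimension $2r+1\ge3$, and let
$\eta$ be a holomorphic 1-form on $\Reg V$ for which $\eta\wedge(d\eta)^r$
vanishes nowhere. Campana and Flenner \cite{CF} call this a {\em contact
singularity}, and they prove that $0$ cannot be an isolated singular point
of $V$ \cite[3.5]{CF}. They leave two questions open. Is $V$ always the
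product of a line with a symplectic singularity in the sense of Beauville
\cite{Bea}? Can $\Sing V$ have even dimension? In this paper we answer
both.

On the positive side, {\em $V$ is the product of a symplectic singularity
with a line if and only if it is log canonical in codimension $2$}, and
then $\eta$ splits as well, see \ref{product}. With no hypothesis on $V$,
{\em every irreducible component of $\Sing V$ has odd dimension}, see
\ref{parity}. Each of these statements contains the theorem of Campana and
Flenner.

Our main result is that {\em in every odd dimension $\ge3$ there are
contact singularities which are not of the form $W\times\bbbc$ for any
germ $W$}. In dimension 3 we find an algebraic complete intersection and an
analytic hypersurface which are singular along a line, and on which all
vector fields vanish along this line, see \ref{three}. In dimension $\ge5$
we find algebraic examples for which {\em the origin is an isolated
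singular point of $\Sing V$ and is the only point where no line splits
off}, see \ref{five}. Thus isolated contact singularities do not exist, but
isolated strata do.

The closest earlier work treats the rational case. Kaledin \cite[2.3]{Ka}
proved a stratification and formal product theorem for symplectic
varieties. In \cite[Sect.\ 2.1]{Ka} he records the first question as a
conjecture and suggests deducing it from that theorem by symplectization;
this requires $V$ to be rational. \'Smiech \cite[Sect.\ 2.1]{Sm} used
Kaledin's theorem to show that all iterated singular loci of an algebraic
contact variety with rational singularities have odd dimension. He gives a
non-rational example, and notes that the parity question remains open
without rationality. Our positive results combine the arguments of
\cite{CF} and \cite{Ka} with extension techniques for 1-forms.

The examples need a different idea. We take a one-parameter family of
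weighted homogeneous surface singularities with a vector field of degree 1.
The complement of the vertices is covered by two affine charts, each of
which carries an obvious contact form. These forms do not agree, so we
glue the charts anew by a formal contact transformation. The difficulty is
to do this in such a way that the contact line bundle is trivial and no
functions are lost. Local duality reduces it to a linear problem in three
unknowns.

The paper is arranged as follows. Section 2 collects what we need about
1-forms on resolutions, and Section 3 contains the product theorem and the
parity theorem. The gluing construction is carried out in Section 4 and
applied in Section 5. These last two sections use only the formulas in
\ref{fields} from what precedes them.

\section{One-forms on resolutions}

By a theorem of Flenner \cite{Fl2}, 1-forms on the regular part of a normal
space extend to a resolution if the singular set has codimension $\ge3$. We
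need a version which allows singularities in codimension 2.

\begin{sit}\label{res}
Let $V$ be a small Stein representative of a normal germ of dimension $n$,
and let $\pi:X\to V$ be its canonical resolution \cite{BM}. It is a
composition of blowing ups with centres over $\Sing V$, and
$E=\sum E_i:=\pi^{-1}(\Sing V)$ is a simple normal crossing (SNC) divisor.
Hence there is a divisor $Q=\sum q_iE_i$ with all $q_i>0$ such that $-Q$ is
$\pi$-ample. Local isomorphisms of $V$ lift to $X$, and vector fields on
$V$ lift to vector fields on $X$ tangent to $E$, see
\cite[Sect.\ 4]{GKK}. We write $\Omega^p_X\langle E\rangle$ for the sheaf
of logarithmic $p$-forms. A holomorphic form on $\Reg V$ is meromorphic on
$X$. We say that it {\em extends} if it is holomorphic on $X$; this does
not depend on the resolution.
\end{sit}

\begin{proposition}\label{extend}
Let $\theta$ be a holomorphic 1-form on $\Reg V$. Assume that $\theta$ has
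at most a logarithmic pole at the general point of each $E_i$ with
$\codim\pi(E_i)=2$. Then $\theta$ extends.
\end{proposition}

For algebraic varieties results of this type are known, see
\cite{GKK,GK,Pa}. We give a direct proof for complex spaces, whose two
steps follow ideas of \cite{GKK} and \cite{GK}. Let us first list the
results which are quoted in this section and the next.

\begin{theorem}\label{known}
{\em (1) (Bogomolov--Sommese, \cite[6.9]{EV})} If $\Gamma$ is an SNC
divisor on a projective manifold $F$, then every invertible subsheaf of
$\Omega^1_F\langle\Gamma\rangle$ has Iitaka dimension $\le1$.

{\em (2) (\cite[Theorem 1.5]{KS})} If, locally on $V$, all holomorphic
$n$-forms on $\Reg V$ have at most logarithmic poles along $E$, then so do
all holomorphic $p$-forms, $0\le p\le n$.

{\em (3) (\cite[1.3]{Fl1}, cf.\ \cite[3.1]{CF})} If $\omega_V\cong\cO_V$,
then $V$ has rational singularities if and only if a generator of
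$\omega_V$ extends.
\end{theorem}

\begin{proof}[Proof of \ref{extend}]
Let $P=\sum p_iE_i$ be the smallest effective divisor such that $\theta$ is
a section of $\Omega^1_X\langle E\rangle(P)$. Suppose that $P\ne0$, and let
$\lambda:=\max p_i/q_i$ be attained for $i=0$. By assumption
$\codim\pi(E_0)\ge3$. So a connected component $F$ of a general fibre of
$E_0\to\pi(E_0)$ is a projective manifold of dimension $\ge2$, and
$\Gamma:=(E-E_0)|F$ is an SNC divisor. The $\bbbq$-divisor $\lambda Q-P$ is
effective and does not contain $E_0$. Hence
$$
-P|F=-\lambda Q|F+(\lambda Q-P)|F
$$
is big. As $p_0$ is minimal, $\theta$ gives a non-zero map
$\cO_F(-P)\to\Omega^1_X\langle E\rangle|F$. By the residue sequence of
$E_0$ and the conormal sequence of $F\subseteq E_0$, the target has a
filtration whose quotients are $\Omega^1_F\langle\Gamma\rangle$ and copies
of $\cO_F$. By \ref{known} (1) a big line bundle maps non-trivially to none
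of these. Thus $P=0$.

It remains to show that the residues $\rho_i\in H^0(E_i,\cO_{E_i})$ of
$\theta$ vanish. Otherwise choose $E_0$ with $\rho_0\ne0$ such that
$s:=\dim\pi(E_0)$ is maximal. Cut $X$ with the preimages of $s$ general
hyperplanes through a general point of $\pi(E_0)$, and with $n-s-2$ general
relatively very ample divisors. The result is a smooth surface $S$
transversal to $E$. If $\rho_i\ne0$, then $S\cap E_i$ consists of compact
curves contracted by $\pi$, and for $i=0$ it is not empty. Call these
curves $C_j$. The form $\theta|S$ has logarithmic poles along the $C_j$ and
no other poles, and its residues $c_j\in\bbbc$ are not all zero. The
residue sequence gives $\sum c_j\,c_1(\cO_S(C_j))=0$ in
$H^1(S,\Omega^1_S)$, so that $\sum_jc_j\,C_j\cdot C_k=0$ for all $k$. This
is impossible, since the intersection matrix of contracted curves is
negative definite.
\end{proof}

The next lemma is due to Campana and Flenner \cite[2.3]{CF} for isolated
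singularities and to Namikawa \cite[1.2]{Na} in general. For 1-forms the
proof is short.

\begin{lemma}\label{fibre}
If $V$ has rational singularities, then a holomorphic 1-form $\theta$ on
$X$ restricts to zero on every submanifold contained in a fibre of $\pi$.
\end{lemma}

\begin{proof}
After further blowing ups we may assume that the fibre is an SNC divisor
$F=\bigcup F_i$ with projective components. By the exponential sequence
$R^1\pi_*\bbbz$ embeds into $R^1\pi_*\cO_X=0$, whence $H^1(F,\bbbc)=0$. The
forms $\theta|F_i$ are closed. Near a point of $F$, their primitives
vanishing at that point agree on the intersections $F_i\cap F_j$. So
$\theta|F$ has local primitives on $F$, unique up to constants. As
$H^1(F,\bbbc)=0$ it has a global one, and this is constant on each $F_i$.
\end{proof}

\section{The product theorem}

\begin{sit}\label{fields}
Let $\eta$ be a contact form on a manifold. Its {\em Reeb field} $R$ is
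defined by $\eta(R)=1$ and $i_Rd\eta=0$. More generally, each function $f$
determines a vector field $\delta_f$ with
$$
\eta(\delta_f)=f,\qquad i_{\delta_f}d\eta=R(f)\eta-df.
$$
Thus $R=\delta_1$, and the Lie derivative is $L_{\delta_f}\eta=R(f)\eta$.
In dimension 3 the field $\delta_f$ is also characterized by
$$
i_{\delta_f}(\eta\wedge d\eta)=f\,d\eta+\eta\wedge df.
$$
On a contact singularity these fields extend to derivations of $\cO_V$, by
normality.
\end{sit}

A {\em symplectic singularity} is a normal germ whose regular part carries
a symplectic form that extends. It is rational by \cite[1.3]{Bea}. On a
contact singularity $\eta\wedge(d\eta)^r$ generates $\omega_V$, so $V$ is
log canonical precisely where this form has at most logarithmic poles
along $E$.

\begin{theorem}\label{product}
For a contact singularity $(V,0)$ with contact form $\eta$ the following
are equivalent.
\begin{enumerate}
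\item[(a)] $V$ is log canonical outside an analytic subset of codimension
$\ge3$.
\item[(b)] $\eta$ extends.
\item[(c)] $(V,0)$ is rational.
\item[(d)] $(V,0)\cong(W\times\bbbc,0)$ for a symplectic singularity $W$.
\item[(e)] There is an isomorphism as in {\em (d)} under which
$\eta=dz+\xi$, where $z$ is the coordinate on $\bbbc$, $\xi$ is a 1-form on
$\Reg W$, and $d\xi$ is the symplectic form of $W$.
\end{enumerate}
\end{theorem}

In particular, the non-rational locus of a contact singularity is empty or
of pure codimension 2.

\begin{proof}
Assume (a). By \ref{known} (2), applied to the log canonical locus, $\eta$
satisfies the assumption of \ref{extend}. This gives (b). If $\eta$ extends
then so does $\eta\wedge(d\eta)^r$, and hence
(b)$\Rightarrow$(c)$\Rightarrow$(a) by \ref{known} (3). The implications
(e)$\Rightarrow$(d)$\Rightarrow$(c) are clear.

It remains to deduce (e) from (b) and (c). We argue as in \cite[3.5]{CF}.
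Let $\tilde R$ be the lift of the Reeb field to $X$, so that
$\eta(\tilde R)=1$ on all of $X$. If $R$ vanished at $0$, the flow of
$\tilde R$ would preserve $\pi^{-1}(0)$. Then $\tilde R$ would be tangent
to this set at its smooth points, and \ref{fibre} would give
$\eta(\tilde R)=0$ there. Hence $R(0)\ne0$.

A vector field which does not vanish at $0$ can be straightened
\cite{Ro}: there is an isomorphism $(V,0)\cong(W\times\bbbc,0)$ with
$R=\partial_z$. The germ $W$ is normal. The form $\xi:=\eta-dz$ is killed
by $i_R$ and by $L_R$, so it comes from $\Reg W$. Since
$\eta\wedge(d\eta)^r=dz\wedge(d\xi)^r$, the form $d\xi$ is symplectic. If
$\tilde W\to W$ is a resolution, then $\eta$ is holomorphic on
$\tilde W\times\bbbc$ by (b). Thus $\xi$ and $d\xi$ extend.
\end{proof}

The next result needs no assumption on $V$. Its proof is a contact version
of Kaledin's proof that symplectic varieties are holonomic
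\cite[Sect.\ 2.3]{Ka}.

\begin{theorem}\label{parity}
If $(V,0)$ is a contact singularity, then every irreducible component $Z$
of $\Sing V$ has odd dimension.
\end{theorem}

\begin{proof}
This is clear if $\codim Z=2$. Otherwise we pass to a general point of $Z$
and may assume that $\Sing V=Z$ is smooth of codimension $\ge3$. By
\ref{product}, $V$ is rational and $\eta$ extends. Choose a component of
$E$ which dominates $Z$. After replacing $Z$ by a small general ball, a
connected component of its preimage in this divisor gives a proper
submersion $q:E'\to Z$ with connected fibres. By \ref{fibre}, $\eta|E'$ is
a section of $q^*\Omega^1_Z$. Hence $\eta|E'=q^*\eta_Z$ for a 1-form
$\eta_Z$ on $Z$.

The fields $\delta_f$ are tangent to $Z$, and their lifts are tangent to
$E'$. So the equations in \ref{fields} descend to
$$
\eta_Z(\delta_f)=f|Z,\qquad i_{\delta_f}d\eta_Z=R(f)\eta_Z-d(f|Z).
$$
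At any point of $Z$, the image of the map
$v\mapsto i_vd\eta_Z+\eta_Z(v)\eta_Z$ on the tangent space therefore
contains $\eta_Z$ and all $d(f|Z)$. This map is thus bijective, and so the
kernel of $d\eta_Z$ has dimension $\le1$. The kernel contains $R$, and
$\eta_Z(R)=1$. An alternating form with one-dimensional kernel exists only
in odd dimension.
\end{proof}

\begin{remark}\label{cone}
It is easy to violate (a). Let $S\subseteq\bbbc^3$ be the cone over a
smooth plane curve of degree $d\ge4$. Its residue 2-form is homogeneous of
degree $3-d\ne0$, and so equals $d\xi$ for some $\xi$ by Cartan's formula.
Then $dz+\xi$ is a contact form on the non-rational germ $S\times\bbbc$.
But this is still a product, and $\Reg S$ is still symplectic. The real
question is whether a line always splits off.
\end{remark}

\section{Gluing of contact forms}

\begin{sit}\label{setup}
Let $\Lambda$ be either $\bbbc\{t\}$ or the local ring $\bbbc[t]_{(t)}$. We
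consider a graded ring
$$
A=\bigoplus_{j\ge0}A_j=\Lambda[x_1,\ldots,x_N]/(f_1,\ldots,f_{N-2}),
$$
where $\deg t=0$, $\deg x_i>0$, and the $f_j$ are homogeneous of positive
degree. We assume that $A/tA$ defines a complete intersection surface with
an isolated singularity. Then the $A_j$ are free $\Lambda$-modules, $A$ is
a normal domain, and $U:=\Spec A\setminus\{x=0\}$ is smooth over $\Lambda$.

By $\Omega^1_A$ we mean the module with generators $dt,dx_i$ and relations
$df_j$. Forms and vector fields are taken with respect to this module, so
they are not relative to $\Lambda$. Let
$\eps:=\sum(\deg x_i)x_i\partial_{x_i}$ be the Euler field. The residue
form
$$
\omega:=\frac{dt\wedge dx_1\wedge\ldots\wedge dx_N}
{df_1\wedge\ldots\wedge df_{N-2}}
$$
is a volume form on $U$ of degree $-a$, where
$a:=\sum\deg f_j-\sum\deg x_i$.

Let $D$ be a homogeneous vector field of degree 1 on $\Spec A$, and put
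$h_i:=D^i(t)\in A_i$. We assume:
\begin{enumerate}
\item[(i)] $a\ge5$ and $L_D\omega=0$;
\item[(ii)] $h_1,h_2,h_3$ have no common zero on $U$;
\item[(iii)] $\{h_1\}$, $\{h_1^2,h_2\}$ and $\{h_1^3,h_1h_2,h_3\}$ are
$\Lambda$-bases of $A_1$, $A_2$ and $A_3$.
\end{enumerate}
\end{sit}

The aim of this section is the following theorem.

\begin{theorem}\label{construct}
Under the assumptions of \ref{setup} there are polynomials
$$
F_j=f_j+(\mbox{terms of higher degree})\in\Lambda[x_1,\ldots,x_N]
$$
such that the germ $V:=\{F_1=\ldots=F_{N-2}=0\}\subseteq(\bbbc^{N+1},0)$
has the following properties.
\begin{enumerate}
\item $V$ is a normal threefold, and $\Sing V$ is the $t$-axis.
\item $V$ carries a contact form $\eta$, which is algebraic if
$\Lambda=\bbbc[t]_{(t)}$.
\item Every holomorphic vector field on $V$ vanishes along $\Sing V$.
\end{enumerate}
If an involution $\sigma$ multiplies each of $t,x_1,\ldots,x_N$ by a sign
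and fixes the $f_j$, $D$ and $\omega$, then the $F_j$ and $\eta$ can be
chosen $\sigma$-invariant.
\end{theorem}

The proof needs some preparation. Put
$$
m:=a-2,\qquad\mbox{so that}\quad 2m>a.
$$
Choose homogeneous elements $g_1,g_2\in A$ which form a system of
parameters of $A/tA$. The affine sets $U_i:=\{g_i\ne0\}$ cover $U$, and
$$
H:=H^1(U,\cO_U)=A_{g_1g_2}/(A_{g_1}+A_{g_2})
$$
is a graded $A$-module on which $D$ acts, obeying the Leibniz rule. The
ring $A$ is finite and free over $\Lambda[g_1,g_2]$. As it is a complete
intersection, its dual over this subring is $A(a+\deg g_1+\deg g_2)$. This
gives graded local duality in the following form: there is an isomorphism
$\Res:H_a\to\Lambda$ such that the pairings
\begin{equation}\label{dual}
A_{a-j}\times H_j\to\Lambda,\qquad(b,\varphi)\mapsto\Res(b\varphi),
\end{equation}
are perfect. In particular $H_j=0$ for $j>a$.

The values of $D$ and $\eps$ on $t,h_1,h_2,h_3$ form the matrix
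$$
\begin{pmatrix}h_1&h_2&h_3&Dh_3\\0&h_1&2h_2&3h_3\end{pmatrix}.
$$
Where its rank is $<2$ we get successively $h_1=0$, $h_2=0$, $h_3=0$. So by
(ii) the fields $D$ and $\eps$ are independent at every point of $U$. Their
annihilator in $\Omega^1_U$ is freely generated by the form
$$
\alpha:=i_\eps i_D\omega
$$
of degree $1-a$. On the affine set $U_i$ we choose a 1-form $\beta_i$ of
degree $-1$ with $\beta_i(D)=1$ and $\beta_i(\eps)=0$. Then
$$
\beta_1-\beta_2=e\alpha\qquad\mbox{with $e\in A_{g_1g_2}$ of degree $m$.}
$$

\begin{lemma}\label{local}
We have $d\alpha=(1-a)i_D\omega$ and $\alpha\wedge\beta_i=i_\eps\omega$.
The forms $\eta_i:=\alpha+\beta_i$ satisfy $\eta_i\wedge d\eta_i=-m\omega$.
Moreover $h_1[e]=0$ in $H$.
\end{lemma}

\begin{proof}
Write $\beta=\beta_i$. The form $i_D\omega$ is closed of degree $1-a$, so
the first equation is Cartan's formula. The second follows by applying
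$i_\eps$ to $\beta\wedge i_D\omega=\omega$. The first equation gives
$\alpha\wedge d\alpha=0$ and $\beta\wedge d\alpha=(1-a)\omega$. From
$i_\eps d\beta=-\beta$ we get
$$
i_\eps(\alpha\wedge d\beta)=\alpha\wedge\beta=i_\eps\omega,\qquad
i_\eps(\beta\wedge d\beta)=0.
$$
As $i_\eps$ is injective on 3-forms, $\alpha\wedge d\beta=\omega$ and
$\beta\wedge d\beta=0$. The four terms add up to $(2-a)\omega$.

Finally $dt-h_1\beta_i$ kills $D$ and $\eps$, so
\begin{equation}\label{dt}
dt=h_1\beta_i+c_i\alpha\qquad\mbox{with }c_i\in A_{g_i}.
\end{equation}
Hence $h_1e=c_2-c_1$.
\end{proof}

The class $[e]$ is the obstruction to choosing $\eta_1=\eta_2$. The next
lemma, which is the crucial point, allows us to compensate for it.

\begin{lemma}\label{key}
There is a class $\varphi\in H_{m-1}$ with $h_1\varphi=0$ and
$D\varphi=[e]$.
\end{lemma}

\begin{proof}
By (\ref{dual}), $H_{m-1}$ is dual to $A_3$. So by (iii) we can define
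$\varphi$ by
$$
\Res(h_1^3\varphi)=\Res(h_1h_2\varphi)=0,\qquad
\Res(h_3\varphi)=-\Res(h_2[e]).
$$
Then $h_1\varphi$ is orthogonal to $A_2$ and $h_2\varphi$ is orthogonal to
$A_1$. Hence $h_1\varphi=h_2\varphi=0$. Applying $D$ to these two
equations gives
$$
h_1D\varphi=-h_2\varphi=0,\qquad h_2D\varphi=-h_3\varphi.
$$
Since also $h_1[e]=0$, the class $D\varphi-[e]\in H_{a-2}$ is orthogonal to
$h_1^2$ and to $h_2$. Thus it vanishes.
\end{proof}

\begin{sit}\label{series}
Let $B_1$, $B_2$ and $B_{12}$ be the rings of formal series
$\sum_{j\ge j_0}b_j$, where $b_j$ is homogeneous of degree $j$ in
$A_{g_1}$, $A_{g_2}$ and $A_{g_1g_2}$, respectively. They are domains, and
$B_1,B_2\subseteq B_{12}$. Forms and vector fields over these rings are
defined in the same way, as series of homogeneous ones. The {\em initial
term} of a series is its non-zero term of lowest degree, and $O(j)$ stands
for a series with no term of degree $<j$.

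A vector field $\delta=O(m)$ defines a ring automorphism $\exp\delta$. It
acts on forms by $\exp L_\delta$, commuting with $d$ and $\wedge$. We call
such automorphisms {\em admissible}. They form a group by the
Campbell--Hausdorff formula, and they change a series $O(j)$ by $O(j+m)$.
If $\exp\delta$ fixes $t$ then $\delta(t)=0$, so that $\exp\delta$ is
$\Lambda$-linear.

Let $\Phi$ be an admissible automorphism of $B_{12}$. We will use the
following fact.
\begin{enumerate}
\item[$(*)$] {\em Let $b\in B_{12}$ be $O(j)$ with $j\ge m$, and assume
that its terms of degree $\le a$ have class zero in $H$. Then
$b=b'-\Phi(b'')$ with $b'\in B_1$, $b''\in B_2$, both $O(j)$.}
\end{enumerate}
Indeed, all terms of $b$ have class zero, so $b=b'-b''$ with $b',b''$ as
stated. The error $\Phi(b'')-b''$ is $O(j+m)$. As $j+m>a$ it satisfies the
assumption again, and the iteration converges.
\end{sit}

\begin{lemma}\label{glue}
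There are a $\Lambda$-linear admissible automorphism $\Phi$ of $B_{12}$ and
1-forms $\theta_i$ over $B_i$ such that $\Phi(\theta_2)=\theta_1$, and such
that $\theta_i$ and $\theta_i\wedge d\theta_i$ have initial terms $\alpha$
and $-m\omega$, respectively.
\end{lemma}

\begin{proof}
We first match the two contact distributions. If $\gamma$ is a 1-form of
degree $j$ with $\gamma(\eps)=0$, then $L_{e\eps}\gamma=je\gamma$. This
form has degree $j+m$ and again kills $\eps$. By the binomial series,
$\Psi:=\exp(-e\eps/m)$ therefore maps $\gamma$ to $(1+e)^{-j/m}\gamma$. As
$a-1=m+1$, we obtain
$$
\Psi(\eta_2)=(1+e)^{1/m}\big((1+e)\alpha+\beta_2\big)=(1+e)^{1/m}\eta_1,
\qquad\Psi(t)=t.
$$

Next we correct $\Psi$ by a contact transformation. Let $k\in A_{g_1g_2}$
be an element of degree $m-1$ representing $-\varphi/(a-1)$. By \ref{key},
\begin{equation}\label{classes}
[h_1k]=0\quad\mbox{and}\quad[e+(a-1)Dk]=0\quad\mbox{in }H_m.
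\end{equation}
Let $R$ and $\delta_k$ be the fields attached to $\eta_2$ as in
\ref{fields}. By \ref{local},
\begin{align*}
-m\,i_R\omega&=(1-a)i_D\omega+d\beta_2,\\
-m\,i_{\delta_k}\omega&=(k\,d\alpha+\alpha\wedge dk)
+(k\,d\beta_2+\beta_2\wedge dk).
\end{align*}
The first line shows that $R=\frac{a-1}mD+O(m+1)$. The second shows that
$\delta_k=\delta'+\delta''$, where the summands correspond to the two
brackets and have degrees $m$ and $2m$. By (\ref{dt}) and \ref{local},
$$
dt\wedge\alpha\wedge dk=-h_1\,dk\wedge i_\eps\omega=-(m-1)h_1k\,\omega,
\qquad dt\wedge k\,d\alpha=-(m+1)h_1k\,\omega.
$$
Hence $\delta'(t)=2h_1k$. Since $L_{\delta_k}\eta_2=R(k)\eta_2$, the
admissible automorphism $\Phi:=\Psi\circ\exp\delta_k$ satisfies
$\Phi(\eta_2)=u\eta_1$ for some $u\in B_{12}$, and
$$
u=1+\frac{e+(a-1)Dk}{m}+O(2m),\qquad\Phi(t)=t+2h_1k+O(2m).
$$

By (\ref{classes}) and the inequality $2m>a$, we can apply $(*)$ to
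$\log u$ and to $\Phi(t)-t$. This gives
$$
\log u=l_1-\Phi(l_2),\qquad\Phi(t)-t=s_1-\Phi(s_2)
$$
with $l_i,s_i\in B_i$, all $O(m)$. Put $\theta_i:=\exp(l_i)\eta_i$. Then
$\Phi(\theta_2)=\theta_1$ and $\Phi(t+s_2)=t+s_1$.

As $U_i$ is affine and smooth over $\Lambda$, it carries a vector field
$\partial_i$ of degree 0 with $\partial_i(t)=1$. The equation
$\exp(v_i\partial_i)(t)=t+s_i$ has a unique solution $v_i=O(m)$ in $B_i$,
found degree by degree. Put $\Theta_i:=\exp(v_i\partial_i)$. We replace
$\Phi$ by $\Theta_1^{-1}\Phi\Theta_2$ and $\theta_i$ by
$\Theta_i^{-1}(\theta_i)$. Now $\Phi$ fixes $t$, and the initial terms are
still those given by \ref{local}.
\end{proof}

The functions on the glued space form the $\Lambda$-algebra
$$
\hP:=B_1\cap\Phi(B_2)\subseteq B_{12}.
$$
It is complete for the filtration by the subspaces $O(j)$. We show that no
functions have been lost in the gluing.

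\begin{lemma}\label{ring}
The associated graded ring of $\hP$ is $A$. There are lifts of the $x_i$ to
$\hP$ which give an isomorphism
$\hP\cong\Lambda[[x]]/(F_1,\ldots,F_{N-2})$, where $F_j\in\Lambda[x]$ is a
polynomial with initial term $f_j$.
\end{lemma}

\begin{proof}
Initial terms of elements of $\hP$ lie in $A_{g_1}\cap A_{g_2}=A$, so that
$\Lambda\subseteq\gr\hP\subseteq A$. Let $b\in A_j$ with $j\ge3$. Then
$\Phi(b)-b=O(j+m)$ and $j+m>a$. By $(*)$ this difference is
$b'-\Phi(b'')$ with $b',b''=O(j+m)$. So $b+b'=\Phi(b+b'')$ is a lift of $b$
to $\hP$.

By (iii) it remains to lift $h_1$ and $h_2$, and here we use the contact
form. As $\theta_i\wedge d\theta_i$ is a unit multiple of $\omega$, the
Reeb field $R_i$ of $\theta_i$ is defined over $B_i$ by
$db\wedge d\theta_i=R_i(b)\,\theta_i\wedge d\theta_i$. Its initial term is
$\frac{a-1}mD$. From $\Phi(\theta_2)=\theta_1$ we get $R_1\Phi=\Phi R_2$,
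so $R_1$ maps $\hP$ into itself. The initial terms of $R_1(t)$ and
$R_1^2(t)$ are non-zero constant multiples of $h_1$ and $h_2$. Thus
$\gr\hP=A$.

By completeness, any lifts of the $x_i$ give a surjection
$\Lambda[[x]]\to\hP$ whose kernel is generated by series $F_j$ with initial
terms $f_j$. To make them polynomials we use the usual finite determinacy
argument. Say that a tuple $(G_1,\ldots,G_{N-2})$ has {\em excess} $\nu$ if
each $G_j$ is homogeneous of degree $\deg f_j+\nu$. The cokernel of the
Jacobian matrix $\partial f/\partial x:A^N\to A^{N-2}$ is supported on
$\{x=0\}$ and so vanishes in large degrees. Hence there is $\nu_0>0$ such
that every tuple of excess $\nu\ge\nu_0$ has the form
$(\partial f/\partial x)\zeta+Mf$, where $\deg\zeta_i=\deg x_i+\nu$ and the
matrix $M$ raises the excess by $\nu$. Replacing $F$ by $(1-M)F(x-\zeta)$
subtracts this tuple from the part of $F$ of excess $\nu$, and leaves the
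parts of smaller excess unchanged. In this way we remove successively all
parts of excess $\ge\nu_0$. The substitutions and the products of matrices
converge, and the result follows.
\end{proof}

\begin{proof}[Proof of \ref{construct}]
Let $V$ be defined by the $F_j$ of \ref{ring}, and let $P$ be the
localization of $\Lambda[x]/(F)$ at $\fm:=(t,x)$. The Noetherian local
rings $P$, $\hP$ and $\cO_{V,0}$ have the same $\fm$-adic completion, so
the last two are faithfully flat over $P$. The maximal minors of
$\partial F/\partial x$ generate an ideal containing a power of $(x)$ in
$\hP$, because those of $\partial f/\partial x$ do so in $\gr\hP=A$. The
same then holds in $P$. Hence $V$ is a three-dimensional complete
intersection which is smooth outside the $t$-axis. In particular $V$ and
$P$ are normal.

Define $\Omega^1_P$ and the residue form $\omega_F$ as in \ref{setup}, and
put
$$
T:=\Hom_P(\Omega^1_P,P),\qquad T^\vee:=\Hom_P(T,P).
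$$
We map $P$ to $B_1$ by inclusion and to $B_2$ by $\Phi^{-1}$. By looking at
initial terms one sees that the maximal minors of $\partial F/\partial x$
generate the unit ideal of $B_i$, and that the differentials of $t$ and of
the lifted $x_j$ generate the 1-forms over $B_i$. So $\Spec B_i$ maps into
the locus where $\Omega^1_P$ is locally free, and $\Omega^1_P\otimes B_i$
surjects onto the module of 1-forms over $B_i$. Both modules are projective
of rank 3, so they are isomorphic. Consequently elements of $T$ and
$T^\vee$ induce vector fields and forms over $B_1$ and $B_2$ which
correspond under $\Phi$. Moreover $T$ generates the vector fields over
$B_i$, and $\omega_F$ generates the 3-forms.

{\em The contact form.} Since $\Phi(\theta_2)=\theta_1$, we have
$\theta_1\wedge d\theta_1=c\,\omega_F$, where $c$ and $c^{-1}$ lie in
$B_1\cap\Phi(B_2)=\hP$. For the same reason $\theta_1(\delta)\in\hP$ for
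all $\delta\in T$. So $\theta_1$ is an element of $\Hom_P(T,\hP)$, which
equals $T^\vee\otimes\hP$ by flatness. With generators $\xi_\nu$ of
$T^\vee$ we can write $\theta_1=\sum b_\nu\xi_\nu$, where $b_\nu\in\hP$. By
normality there are $c_{\mu\nu}\in P$ and $\delta_{\mu\nu}\in T$ with
$$
\xi_\mu\wedge d\xi_\nu=c_{\mu\nu}\,\omega_F,\qquad
\xi_\mu\wedge db\wedge\xi_\nu=\delta_{\mu\nu}(b)\,\omega_F
$$
for all functions $b$. Thus
$$
c=\sum_{\mu,\nu}\big(c_{\mu\nu}b_\mu b_\nu
+b_\mu\delta_{\mu\nu}(b_\nu)\big).
$$
The $\delta_{\mu\nu}$ act as derivations on $\hP$. Modulo $\fm\hP$ the
right hand side therefore depends only on the $b_\nu$ modulo $\fm^2\hP$.
Choose any $\eta\in T^\vee$ which is congruent to $\theta_1$ modulo
$\fm^2(T^\vee\otimes\hP)$. Then $\eta\wedge d\eta$ is $\omega_F$ times a
unit of $P$. So $\eta$ is a contact form on $\Reg V$ near $0$, which
proves (2).

{\em Vector fields.} Let $0\ne\delta\in T$. The induced fields over $B_1$
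and $B_2$ have the same initial term $\bar\delta$, which is thus a
homogeneous vector field on all of $U$, say of degree $j$. Suppose that
$j\le0$. Then $\alpha(\bar\delta)\in A_{j+1-a}=0$, and so
$\bar\delta=bD+b'\eps$ with $b\in A_{j-1}=0$ and $b'\in A_j$. This forces
$j=0$ and $\bar\delta(t)=0$. Hence, whatever $j$ is, $\delta(t)$ and all
$\delta(x_i)$ are $O(1)$. They therefore lie in $(x)\hP\cap P=(x)P$, which
means that $\delta$ vanishes along the $t$-axis. By flatness $T$ generates
the tangent sheaf of $V$ near $0$. So all vector fields vanish along the
$t$-axis, and in particular no point of the axis is a smooth point of $V$.
This proves (1) and (3).

{\em The involution.} Choose $g_1,g_2$ invariant. The conditions imposed on
$\beta_i$, on $k$ (namely (\ref{classes})), on $l_i$, $s_i$ and
$\partial_i$ are inhomogeneous linear conditions compatible with $\sigma$.
Projecting to eigenspaces, we can take $\beta_i,k,l_i$ invariant and
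$s_i,\partial_i$ of the same sign as $t$. Then $\Phi$ commutes with
$\sigma$, and the $\theta_i$ are invariant. In \ref{ring} we can likewise
take the lift of $x_i$ and the corrections $\zeta_i$ of the same sign as
$x_i$, and $F$ and $M$ invariant. Finally $(\eta+\sigma^*\eta)/2$ is still
congruent to $\theta_1$ modulo $\fm^2$, so it is an invariant contact form.
\end{proof}

\section{Contact singularities which are not products}

A germ $W\times\bbbc$ carries a vector field without zeros. Hence none of
the singularities below has a smooth factor.

\begin{theorem}\label{three}
There are three-dimensional contact singularities $(V,0)$ such that
$\Sing V$ is a line and all vector fields on $V$ vanish along it. One can
take for $V$
\begin{enumerate}
\item[(a)] an algebraic complete intersection in $\bbbc^5$, with an
algebraic contact form, or
\item[(b)] an analytic hypersurface in $\bbbc^4$.
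\end{enumerate}
\end{theorem}

By contrast, a singular complete intersection with $\codim\Sing V\ge3$ is
never a contact singularity \cite[3.3]{CF}.

\begin{proof}
By \ref{construct} it suffices to exhibit data as in \ref{setup}. Let
$x,y,z,w$ be variables of degrees $1,2,3,4$. Note that if $D$ is a vector
field on the ambient space with $Df=Mf$ for a matrix $M$, then
$L_D\omega=(\operatorname{div}D-\operatorname{tr}M)\,\omega$.

(a) Let $\Lambda=\bbbc[t]_{(t)}$ and $p:=2x^3-6txy+9t^2z$. Put
$$
f_1:=y^2-2xz,\qquad f_2:=w^3-z^4-p^4,\qquad
D:=x\partial_t+y\partial_x+z\partial_y.
$$
For $t=0$ we have $f_2=w^3-z^4-16x^{12}$, and the Jacobian matrix is
$$
\begin{pmatrix}-2z&2y&-2x&0\\-192x^{11}&0&-4z^3&3w^2\end{pmatrix}.
$$
At a point $\ne0$ of the surface the first row is non-zero. If the second
row were a multiple of it, then $w=0$, and the equations would force
$x,y,z\ne0$. The second column would then show that the multiple is zero,
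contradicting $z\ne0$. So the singularity of the surface is isolated.

We have $Df_1=0$ and $Dp=-6tf_1$, hence $Df_2=24tp^3f_1$. Thus $D$ acts on
$A$, and $L_D\omega=0$. Moreover $a=16-10=6$ and
$(h_1,h_2,h_3)=(x,y,z)$. Condition (ii) holds because $x=y=z=0$ implies
$w=0$. Condition (iii) holds because $w$, $f_1$ and $f_2$ have degrees
$\ge4$.

(b) Let $\Lambda=\bbbc\{t\}$. We look for $f\in\Lambda[x,y,z]$ of degree
12 and $b,c\in\Lambda$ such that
$$
Df=0\qquad\mbox{for}\qquad
D:=x\partial_t+y\partial_x+cz\partial_y+by^2\partial_z.
$$
Write a polynomial $G\in\bbbc[x,y,z]$ which is homogeneous of degree 12 as
$$
G\equiv u_0z^4+u_1y^3z^2+u_2y^6+x(v_0yz^3+v_1y^4z)\mod x^2.
$$
Then $yG_x+czG_y+by^2G_z$ is congruent modulo $x$ to
$$
(v_0+3u_1c+4u_0b)\,y^2z^3+(v_1+6u_2c+2u_1b)\,y^5z.
$$
If $u_1^2\ne4u_0u_2$, there are unique numbers $b(G),c(G)$ for which this
expression vanishes, and they depend holomorphically on $G$. Therefore
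$$
\frac{dG}{dt}=-\frac{yG_x+c(G)\,zG_y+b(G)\,y^2G_z}{x}
$$
is a holomorphic differential equation on an open subset of the
finite-dimensional space of all $G$. Let $f$ be its solution with initial
value
$$
G_0:=x^{12}+y^6+z^4-6\kappa\,xy^4z,
$$
where $\kappa\ne0$ is so small that $G_0$ has an isolated singularity. Put
$b:=b(f)$ and $c:=c(f)$. Then $Df=0$ and $\operatorname{div}D=0$, so
$L_D\omega=0$. We have $a=12-6=6$ and $(h_1,h_2,h_3)=(x,y,cz)$. As
$c(0)=\kappa\ne0$, conditions (ii) and (iii) hold as well.
\end{proof}

Example (a) has a symmetry which preserves the contact form and reverses
the singular line. This leads to an isolated stratum in all higher
dimensions.

\begin{theorem}\label{five}
For every $r\ge2$ there is an algebraic contact singularity $(V',0)$ of
dimension $2r+1$ with
$$
\Sing V'\cong\bbbc^{2r-1}/\pm1,\qquad\mbox{so that}\quad
\Sing(\Sing V')=\{0\}.
$$
The space $V'$ is locally a product with a line at every point $\ne0$, but
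not at $0$.
\end{theorem}

\begin{proof}
In example (a) the involution
$$
\sigma(t,x,y,z,w):=(-t,-x,-y,-z,w)
$$
sends $p$ to $-p$, and it fixes $f_1$, $f_2$, $D$ and $\omega$. By
\ref{construct} we may assume that it preserves $V$ and $\eta$. On the
$w$-axis $F_2$ is $w^3$ plus higher powers of $w$, so $0$ is an isolated
fixed point of $\sigma$ on $V$.

Let $u_i,v_i$ be coordinates on $\bbbc^{2r-2}$. The form
$\eta+\sum_{i=1}^{r-1}u_i\,dv_i$ is a contact form on
$V\times\bbbc^{2r-2}$. It is invariant under the involution $(\sigma,-1)$,
which acts freely outside the origin. Hence the normal germ
$$
V':=(V\times\bbbc^{2r-2})/(\sigma,-1)
$$
is a contact singularity. Outside $0$ it is locally isomorphic to
$V\times\bbbc^{2r-2}$, and so splits off a line. Its singular set is the
quotient of $\Sing V\times\bbbc^{2r-2}=\bbbc^{2r-1}$ by $-1$, which is
singular exactly at the origin. For a product $W\times\bbbc$ the set
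$\Sing(\Sing(W\times\bbbc))$ is a union of lines. So $(V',0)$ is not such a
product.
\end{proof}

Thus \ref{parity} does not extend to the deeper strata, and rationality
cannot be dropped from the stratification theorem of \cite{Sm}.

\begin{remark}
(1) Let $V$ be as in \ref{three} (a), and let $s$ be the coordinate on
$\bbbc^*$. The form $d(s\eta)$ is symplectic on the regular part of the
normal fourfold $V\times\bbbc^*$. At a singular point the value of every
vector field is a multiple of $\partial_s$. So the Poisson bivector has
rank $\le1$ there, and hence vanishes. Every point of the singular surface
is therefore a symplectic leaf. This shows that the finiteness of the
number of leaves in \cite[2.3]{Ka} fails if the symplectic form is not
required to extend.

(2) The tangent sheaf of a contact singularity is $\cO_VR\oplus\ker\eta$.
So the hypersurface in \ref{three} (b) has no smooth factor although its
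tangent sheaf has a free direct summand. On the other hand, a complete
intersection whose whole tangent sheaf is free is smooth \cite{Kae}. A
singular normal surface with free tangent sheaf was recently announced in
\cite{OAI}. We have not used that result. The projectivized cotangent
bundle of such a surface has contact singularities, but these are products
with a line.
\end{remark}

One case is not decided by these examples. We do not know whether a contact
singularity of dimension 3 can fail to split off a line at a single point
only.

\end{document}
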